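\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\dim_\mathrm{H}}
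\newcommand{\Fd}{\dim_\mathrm{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Level sets and inverse images of Gaussian fields]{On the Salem property of level sets \\ and inverse images of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahane proved that fractional Brownian motion $W:\R^N\to\R^d$ maps any given compact set onto a Salem set, and asked whether its graph and level sets are Salem too. The graph is not when $N=d=1$. We prove that the inverse image of any given Borel set is almost surely Salem, for all $N$, $d$ and all Hurst indices $H$. We also determine when a single sample works for all sets at once. If $N>Hd$, then almost surely
$$\Fd W^{-1}(F)\geq \min\{N-Hd+H\Hd F,\ 2(N-Hd)\}$$
for every non-empty Borel set $F$, and this is sharp for every value of $\Hd F$. In this range all inverse images are simultaneously Salem if and only if $N\geq 2Hd$, which includes the Wiener process. The lower bounds extend to a large class of Gaussian fields. The proof combines a multiplicative construction with a vector balancing argument.
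\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Geometric properties of inverse images}

Let $N,d\in\N$ and $0<H<1$. \textit{Fractional Brownian motion} of index $H$ is the continuous centred Gaussian field $W:\R^N\to\R^d$ with $W(0)=0$ whose coordinates are independent and satisfy
$$\E|W_j(t)-W_j(t')|^2=|t-t'|^{2H}.$$
The case $N=d=1$, $H=1/2$ is the Wiener process. Three families of random fractals are classically attached to $W$: the \textit{images} $W(E)$, the \textit{graph}, and the \textit{inverse images} $W^{-1}(F)$, which include the \textit{level sets} $W^{-1}(x)$. The size of the last family is governed by the exponent
$$\beta:=N-Hd.$$
If $\beta>0$, then almost surely the Hausdorff dimension satisfies
\begin{equation}\label{eq:MP}
\Hd W^{-1}(F)=\beta+H\Hd F\quad\text{for all non-empty closed }F\subset\R^d.
\end{equation}
This is due to Kaufman \cite{Kau} for the Wiener process and to Monrad and Pitt \cite{MP} in general. Such a result is called \textit{uniform}: the null set does not depend on $F$, so $F$ may be chosen after the sample has been seen.

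\subsection{Fourier analytic properties of inverse images}

Write $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot t}\,d\mu(t)$. The \textit{Fourier dimension} $\Fd A$ of $A\subset\R^N$ is the supremum of those $\theta\in[0,N]$ for which some probability measure $\mu$ carried by $A$ has $|\widehat\mu(\xi)|=O(|\xi|^{-\theta/2})$. One always has $\Fd A\leq\Hd A$, and $A$ is a \textit{Salem set} when equality holds. We give the empty set both dimensions $0$.

Kahane \cite{Ka85} showed that $W(E)$ is almost surely Salem for each fixed compact $E$, and Shieh and Xiao \cite{SX} extended this to many Gaussian fields with stationary increments. The following problem goes back to \cite{Ka93} and is recorded in \cite[Question 2.15]{SX}.

\begin{problem}[Kahane]\label{prob:kahane}
Decide whether the Salem property also holds for the graph and for the level sets of fractional Brownian motion and related processes.
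\end{problem}

The graph is well understood when $N=d=1$. Fraser, Orponen and Sahlsten \cite{FOS} proved that its Fourier dimension is at most $1$, so it is not Salem. The value is exactly $1$, by Fraser and Sahlsten \cite{FS} for $H=1/2$, Lai and Lee \cite{LL} for $H>1/2$, and Lee and Tindel \cite{LT} for $H<1/2$. As for level sets, Kahane \cite{Ka83} treated a fixed level of the Wiener process. The zero set of one-parameter fractional Brownian motion was studied by Fouch\'e and Mukeru \cite{FM} and shown to be Salem by Mukeru \cite{Mu}, through the Fourier transform of the local time. To our knowledge, the cases of several parameters and of general inverse images have remained open, and no Fourier analogue of \eqref{eq:MP} was known, even for the Wiener process.

Our main result settles these questions.

\begin{theorem}\label{thm:main}
Let $W:\R^N\to\R^d$ be fractional Brownian motion of index $H$.
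\begin{itemize}
\item[(1)] For each Borel set $F\subset\R^d$, the set $W^{-1}(F)$ is almost surely Salem.
\end{itemize}
If $\beta>0$, then the following statements also hold almost surely.
\begin{itemize}
\item[(2)] For every non-empty Borel set $F\subset\R^d$,
\begin{equation}\label{eq:main}
\Fd W^{-1}(F)\geq\beta+\min\{H\Hd F,\beta\}.
\end{equation}
Every level set is a Salem set of dimension $\beta$.
\item[(3)] For every $s\in[0,d]$, equality holds in \eqref{eq:main} for some compact $F$ with $\Hd F=s$.
\item[(4)] If $N\geq2Hd$, then the inverse image of every Borel set is Salem. If $N<2Hd$, then the inverse image of some compact set is not Salem.
\end{itemize}
\end{theorem}

Part (1) is the counterpart of Kahane's theorem on images. Part (4) exhibits a phase transition that is invisible in \eqref{eq:MP}. For $N=d=1$ it says that a typical path pulls back \emph{every} Borel set to a Salem set precisely when $H\leq1/2$.

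The lower bounds do not rely on self-similarity or on stationarity of increments. For $h\in C_c^\infty(\R^N,\R^d)$ define the Sobolev norm $\|h\|_\gamma^2:=\int|\widehat h(\lambda)|^2(1+|\lambda|)^{N+2\gamma}\,d\lambda$.

\begin{definition}\label{def:adm}
Let $D\subset\R^N$ be open. A continuous Gaussian field $X:D\to\R^d$, not necessarily centred, is \textit{$H$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] Almost surely $X$ is locally H\"older continuous of every order $\gamma<H$.
\item[(A2)] For each $\gamma>H$ and each closed cube $K\subset D$ there is $C$ such that
$$\Big|\sum_i c_i\cdot h(t_i)\Big|^2\leq C\|h\|_\gamma^2\,\Var\Big(\sum_i c_i\cdot X(t_i)\Big)$$
for all $h\in C_c^\infty(\R^N,\R^d)$ and all finite families $t_i\in K$, $c_i\in\R^d$.
\end{itemize}
\end{definition}

Condition (A2) says that the Cameron--Martin space of $X|_K$ contains a Sobolev space. It holds on $D=\R^N\setminus\{0\}$ whenever $X(0)=0$ and the coordinates are independent, have stationary increments, and have spectral measures dominating $c_\gamma(1+|\lambda|)^{-N-2\gamma}d\lambda$ for each $\gamma>H$. Indeed, after multiplying $h$ by a fixed cutoff we may assume $h(0)=0$. Then $h(t)=\int(e^{2\pi i\lambda\cdot t}-1)\widehat h(\lambda)\,d\lambda$, and (A2) is the Cauchy--Schwarz inequality. In particular $W$, whose spectral density is $c|\lambda|^{-N-2H}$, is $H$-admissible on $\R^N\setminus\{0\}$. The same argument covers stationary fields such as the Ornstein--Uhlenbeck process and the Mat\'ern fields of smoothness $H$. Adding a deterministic function or an independent Gaussian field satisfying (A1) preserves admissibility.

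\begin{theorem}\label{thm:fixed}
Let $X$ be $H$-admissible and let $F\subset\R^d$ be a Borel set. Almost surely $U\cap X^{-1}(F)$ is a Salem set for every open $U\subset D$.
\end{theorem}

Here $\beta$ may have any sign, and the dimension may be random.

\begin{theorem}\label{thm:uniform}
Let $X$ be $H$-admissible and $\beta>0$. Almost surely the following holds for all $g\in C^\infty(D,\R^d)$ and all open $U\subset D$. Put $\Phi=X+g$ and
$$R(\Phi,U):=\{x\in\R^d:\Hd(U\cap\Phi^{-1}(x))>0\}.$$
Then every non-empty Borel set $F\subset R(\Phi,U)$ satisfies
$$\beta+\min\{H\Hd F,\beta\}\leq\Fd(U\cap\Phi^{-1}(F))\leq\Hd(U\cap\Phi^{-1}(F))\leq\beta+H\Hd F.$$
In particular, for every $x\in\R^d$ the set $U\cap\Phi^{-1}(x)$ is Salem, of dimension $0$ or $\beta$.
\end{theorem}

The value $0$ occurs, for example, near a strict local maximum. Taking $g$ affine gives a complement to \cite{FOS,FS}: the Brownian graph is not Salem, but almost surely \emph{every} line meets it in a Salem subset of that line.

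\subsection{Methods: balancing the Fourier coefficients}

We do not estimate moments of local times. Instead we split off from $X$ a sequence of independent fields with short-range correlations, reveal them one at a time, and build a measure on $X^{-1}(F)$ by successive multiplications. Proving Fourier decay for such a construction by a concentration inequality at each scale is a known strategy; see {\L}aba and Pramanik \cite{LP} and Shmerkin and Suomala \cite{SS}.

The difficulty is uniformity. Suppose $F$ has dimension $s$ and put $\alpha=\beta+Hs$. At scale $r$, the change in a Fourier coefficient is a sum of about $r^{-\alpha}$ independent terms of size $r^\alpha$. There are about $e^u$ possibilities for $F$ at the matching resolution $r^H$, where $u\approx r^{-Hs}$. Hoeffding's inequality at confidence $1-e^{-u}$ gives only $\sqrt{ur^{\alpha}}=r^{\beta/2}$, and the contribution of $F$ to the exponent is lost.

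We therefore let the measure react to the noise. Each term is multiplied by $1/2$ or $3/2$, and the factor is chosen after the term is seen. This replaces the bound $\sqrt{ur^\alpha}$ by
$$\sqrt{r^\alpha}+ur^\alpha=r^{\alpha/2}+r^\beta,$$
up to logarithms and for all relevant frequencies at once. The two terms correspond to the two cases in \eqref{eq:main}. The second term cannot be removed: by deleting a small part of $F$ one can force the inverse image to avoid a periodic set of density about $r^\beta$.

\subsection{Other Gaussian fields}

Definition \ref{def:adm} requires the field to fluctuate in a local and isotropic way. It does not cover the Brownian sheet, or the stochastic heat equation regarded as a field in space and time. This leaves the following question.

\begin{problem}
Find the Fourier dimension of the level sets of fractional Brownian sheets and of other anisotropic Gaussian fields.
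\end{problem}

\subsection{Organisation of the paper}

Section \ref{sec:tools} contains the balancing lemma, the decomposition of the field and the occupation estimates. The measures are constructed and estimated in Sections \ref{sec:overview}--\ref{sec:limit}. Theorems \ref{thm:fixed}, \ref{thm:uniform} and \ref{thm:main} are then deduced in Sections \ref{sec:fixed}, \ref{sec:uniform} and \ref{sec:fbm}.

\section{Probabilistic tools}\label{sec:tools}

Throughout, $|A|$ is the Lebesgue measure of a set $A$ and $B(x,\rho)$ is a closed ball.

\subsection{Vector balancing}

The next lemma uses the exponential potential from online balancing games; see Spencer \cite{Sp} and Bansal and Spencer \cite{BS}. Absorbing fluctuations into a negative offset is an idea familiar from learning theory \cite{LRS}.

\begin{lemma}[Balancing]\label{lma:balance}
Let $V_1,\dots,V_p$ be independent random vectors in $\R^m$ with $\|V_i\|_\infty\leq b_i$. There are weights $w_i\in\{\frac12,\frac32\}$, given by a fixed measurable rule in terms of $(V_j,\E V_j,b_j)_{j\leq p}$, such that for each $u>0$, with probability at least $1-e^{-u}$,
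$$\Big\|\sum_{i}(w_iV_i-\E V_i)\Big\|_\infty\leq4\Big(\log(2m)\sum_ib_i^2\Big)^{1/2}+2u\max_ib_i.$$
\end{lemma}

\begin{proof}
We may assume $b:=\max_i b_i>0$. Put
$$\lambda=\frac12\Big(\frac{\log(2m)}{\sum_i b_i^2}\Big)^{1/2},\qquad\Psi(x)=\frac1\lambda\log\sum_{j=1}^m(e^{\lambda x_j}+e^{-\lambda x_j}).$$
Then $\|x\|_\infty\leq\Psi(x)$ and $\|\nabla\Psi\|_1\leq1$, and the second derivative of $\Psi$ in a direction $y$ is at most $\lambda\|y\|_\infty^2$. Starting from $S_0=0$, set
$$\eta_i=\nabla\Psi(S_{i-1})\cdot V_i,\qquad\bar\eta_i=\nabla\Psi(S_{i-1})\cdot\E V_i.$$
Choose $w_i=\frac12$ if $\eta_i\geq0$ and $w_i=\frac32$ otherwise, and let $S_i=S_{i-1}+w_iV_i-\E V_i$. Thus $w_i\eta_i=\eta_i-|\eta_i|/2$ and $\|S_i-S_{i-1}\|_\infty\leq\frac52b_i$. By Taylor's formula,
$$\|S_p\|_\infty\leq\frac{\log(2m)}\lambda+\frac{25}8\lambda\sum_ib_i^2+\sum_i(w_i\eta_i-\bar\eta_i).$$
The first two terms add up to at most $4(\log(2m)\sum b_i^2)^{1/2}$. For the third, note that $|\eta_i|\leq b$ and that $e^{v-|v|/2}\leq1+v$ for $|v|\leq\frac12$. Hence
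$$\E\Big[\exp\Big(\frac{w_i\eta_i-\bar\eta_i}{2b}\Big)\,\Big|\,V_1,\dots,V_{i-1}\Big]\leq\Big(1+\frac{\bar\eta_i}{2b}\Big)\exp\Big(-\frac{\bar\eta_i}{2b}\Big)\leq1.$$
By iteration and Markov's inequality, the third term exceeds $2bu$ with probability at most $e^{-u}$.
\end{proof}

\subsection{Decomposition of the field}\label{sec:decomp}

Let $X$ be $H$-admissible. Fix a closed cube $K$ whose concentric double $2K$ lies in $D$, an integer $J\geq1$, and $0<\eps<1/10$ which is small in terms of $N,d,H$. Define the scales
$$a_k=2^{-\lfloor(1+\eps)^k\rfloor},\qquad r_k=a_k^{(1-\eps)/H},\qquad\ell_k=a_k^{(1+\eps)/H}.$$
The $k$th layer of noise will have amplitude $a_k$ and correlation length $r_k$, and we will smooth at scale $\ell_k$.

In expressions such as $C\eps$ and $\eps<c\delta$, the positive constants $C,c$ depend only on $N,d,H$. Elsewhere they may also depend on the fixed parameters. We write $u_k\lessapprox v_k$ if $u_k\leq r_k^{-C\eps}v_k$ for all large $k$, and $u_k\approx v_k$ if the reverse also holds. Thus
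$$a_k\approx a_{k+1}\approx r_k^H,\qquad r_{k+1}\approx\ell_{k+1}\approx r_k,\qquad C^k\approx\log(1/a_k)\approx1.$$
The threshold implicit in ``large'' may depend on the sample and on the fixed parameters. It never depends on the objects over which a statement is claimed to hold simultaneously.

Choose $\psi\in C_c^\infty((-1,1)^N)$ with $\sum_{\n\in\Z^N}\psi(t-\n)^2=1$. With independent standard Gaussian vectors $\zeta_{k,\n}\in\R^d$, put
$$Y_k(t)=a_k\sum_{\n\in\Z^N}\zeta_{k,\n}\,\psi(t/r_k-\n),\qquad t\in2K.$$
Each $Y_k(t)$ has density $G_{a_k}$, where $G_a(z)=(2\pi a^2)^{-d/2}e^{-|z|^2/2a^2}$. Only $O(r_k^{-N})$ indices contribute on $2K$. So, by the Borel--Cantelli lemma, almost surely for large $k$,
\begin{equation}\label{eq:Ybound}
\|Y_k\|_\infty+r_k\|\nabla Y_k\|_\infty\leq Ca_k\sqrt{\log(1/a_k)}.
\end{equation}
Since $a_kr_k^{-H}=a_k^\eps$, the $H$-H\"older norms of the $Y_k$ are almost surely summable.

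\begin{lemma}\label{lma:decomp}
If $k_*$ is large enough, then $X|_{2K}$ has the law of $Z+\sum_{k\geq k_*}Y_k$, where $Z$ is independent of $(Y_k)$ and is H\"older continuous of every order less than $H$.
\end{lemma}

\begin{proof}
Fix $H<\gamma<H/(1-\eps)$. For a finitely supported family $z_\n\in\R^d$ with $\sum|z_\n|^2\leq1$, let $h_z=a_k\sum z_\n\psi(\cdot/r_k-\n)$. By bounded overlap, its $L^2$ Sobolev norm of order $m$ is at most $C_ma_kr_k^{N/2-m}$ for integers $m\geq0$. H\"older's inequality extends this to real $m\geq0$, so $\|h_z\|_\gamma\leq Ca_kr_k^{-\gamma}$. By (A2), for $t_i\in 2K$,
$$\Var\Big(\sum_ic_i\cdot Y_k(t_i)\Big)=\sup_z\Big|\sum_ic_i\cdot h_z(t_i)\Big|^2\leq Ca_k^2r_k^{-2\gamma}\Var\Big(\sum_ic_i\cdot X(t_i)\Big).$$
For large $k_*$ we have $\sum_{k\geq k_*}Ca_k^2r_k^{-2\gamma}\leq1$. The covariance of $X$ minus that of $\sum_{k\geq k_*}Y_k$ is then positive semidefinite. Let $Z$ be an independent Gaussian field with this covariance and with the mean of $X$. The sum $Z+\sum Y_k$ has the finite-dimensional distributions of $X$, so it has a modification satisfying (A1). By \eqref{eq:Ybound}, so does $Z$.
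\end{proof}

We will prove almost sure properties of the path $X|_{2K}$. By Lusin's theorem, any such property of $Z+\sum Y_k$ holds on a $\sigma$-compact set of paths of full measure. We may therefore assume $X=Z+\sum_{k\geq k_*}Y_k$ on $2K$. We take $k_*$ so large that $a_k$ is strictly decreasing for $k\geq k_*$ and $\sum_{k\geq k_*}\ell_k<\dist(K,\partial(2K))$. From now on all generations are at least $k_*$. Put
$$X_k=Z+\sum_{k_*\leq j<k}Y_j.$$
Let $\cF_k$ be generated by $Z$ and the $Y_j$ with $j<k$, and write $\E_k=\E[\,\cdot\mid\cF_k]$.

Let $\cG$ be the set of smooth maps $2K\to\R^d$ whose derivatives of orders $0,\dots,\lceil N/\eps\rceil$ are bounded by $J$. By the entropy bound of Kolmogorov and Tikhomirov \cite{KT}, $\cG$ has an $a_k$-net $\cG_k\subset\cG$ in the uniform norm with
\begin{equation}\label{eq:net}
\log\#\cG_k\leq Ca_k^{-\eps}\lessapprox1.
\end{equation}
For $g\in\cG$ choose $g_k\in\cG_k$ with $\|g-g_k\|_\infty\leq a_k$, arranging that $g_k=0$ when $g=0$. Set
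$$\Phi=X+g,\qquad\Phi_k=X_k+g_k.$$
Almost surely, for all large $k$, all $g\in\cG$ and all $t,t'\in2K$,
\begin{align}
|\Phi(t)-\Phi_k(t)|&\leq a_k\log(1/a_k),\label{eq:approx}\\
|\Phi_k(t)-\Phi_k(t')|&\leq a_k\quad\text{if }|t-t'|\leq\ell_k.\label{eq:osc}
\end{align}
The first bound follows from \eqref{eq:Ybound}. For the second, choose $H/(1+\eps)<\gamma<H$ and note that the $\gamma$-H\"older norms of $\Phi_k$ are bounded uniformly in $k$ and $g$.

A \textit{cell} of generation $k$ is a non-empty set $Q=2K\cap r_k(\n+[0,1)^N)$, and its \textit{colour} is $\n$ modulo $2$. The restriction $Y_k|_Q$ involves only the $\zeta_{k,\n'}$ with $\n'\in\n+\{0,1\}^N$. Hence, given $\cF_k$, the restrictions of $\Phi_{k+1}$ to the cells of generation $k$ of one colour are independent.

\subsection{Occupation estimates}

Let $\cP_k$ be the partition of $\R^d$ into half-open dyadic cubes of side $a_k$. Each $P\in\cP_{k+1}$ lies in a unique \textit{parent} $P^-\in\cP_k$. Define
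$$L(P)=a_k^{-d}\,|K\cap\Phi_k^{-1}(P)|,\qquad P\in\cP_k.$$
For $P\in\cP_{k+1}$ and $t\in2K$ put
$$p_P(t)=\P(\Phi_{k+1}(t)\in P\mid\cF_k)=\int_PG_{a_k}\big(y-X_k(t)-g_{k+1}(t)\big)\,dy.$$
This function is positive and continuous, and $\E_kL(P)=a_{k+1}^{-d}\int_Kp_P$. The centre $X_k+g_{k+1}$ of the Gaussian is within $2a_k$ of $\Phi_k$.

We record two elementary estimates. First, for large $k$,
\begin{equation}\label{eq:gauss}
G_a(z')\leq2G_{a_k}(z)+r_k^{2N}\quad\text{if }|a-a_k|\leq a_k^{1+\eps/2}\text{ and }|z-z'|\leq a_k^{1+\eps/2}.
\end{equation}
Indeed, the ratio of the two densities tends to $1$ uniformly for $|z|\leq a_k\log(1/a_k)$. For the remaining $z$, the left side decays faster than any power of $a_k$.

Second, let $\chi:\R^d\to[0,b]$ be a fixed Borel function and $S=\int_K\chi(\Phi_{k+1}(t))\,dt$. Then, for fixed $g_{k+1}$, with probability at least $1-2^{N+1}e^{-u}$,
\begin{equation}\label{eq:chernoff}
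\tfrac12\E_kS-2^Nubr_k^N\leq S\leq2\E_kS+2^Nubr_k^N.
\end{equation}
To see this, let $S'$ be the contribution of one colour to $S/(br_k^N)$. It is a sum of conditionally independent variables in $[0,1]$. Since $e^v\leq1+2v$ and $e^{-v}\leq1-v/2$ on $[0,1]$, we get $\E_ke^{S'}\leq e^{2\E_kS'}$ and $\E_ke^{-S'}\leq e^{-\E_kS'/2}$. Now apply Markov's inequality and sum over the colours.

When $0<\delta<\beta/2$, define
$$A(K,\delta)=\big\{x\in\R^d:|K\cap\Phi^{-1}(B(x,\rho))|\geq\rho^{(N-2\delta)/H}\text{ for all }0<\rho\leq\delta\big\}.$$
This subset of $\Phi(K)$ is compact, because the measure of a closed ball is upper semicontinuous in its centre.

\begin{lemma}\label{lma:occupation}
Let $0<\delta<\beta/2$ and $\eps<c\delta$. Almost surely, simultaneously for all $g\in\cG$:
\begin{itemize}
\item[(1)] $|K\cap\Phi^{-1}(B(x,\rho))|\leq\rho^{d-C\eps}$ for all small $\rho$ and all $x\in\R^d$;
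\item[(2)] $L(P)\geq r_n^{\beta-\delta}$ for all large $n$ and all $P\in\cP_n$ that meet $A(K,\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:chernoff} with $\chi=a_{k+1}^{-d}\one_P$ and $u=a_k^{-3\eps}$, for all $g_{k+1}\in\cG_{k+1}$ and all $P\in\cP_{k+1}$ meeting $B(0,k)$. By \eqref{eq:net} and Borel--Cantelli, almost surely for large $k$ all these satisfy
\begin{equation}\label{eq:L}
\tfrac12\E_kL(P)-e_k\leq L(P)\leq2\E_kL(P)+e_k,\qquad\text{where }e_k\lessapprox r_k^\beta.
\end{equation}
The maps $\Phi$ and $\Phi_k$ are bounded uniformly in $k$ and $g$, so the other cubes play no role.

(1) Split $\int_Kp_P$ according to the cube of $\cP_k$ containing $\Phi_k(t)$ and sum the Gaussian tails. This gives $\E_kL(P)\leq C\max_{\cP_k}L$. By \eqref{eq:L}, $\max_{\cP_{k+1}}L\leq C\max_{\cP_k}L+1$ for large $k$. So $\max_{\cP_k}L$ grows at most exponentially in $k$, and is $\lessapprox1$. By \eqref{eq:approx}, $|K\cap\Phi^{-1}(B(x,a_k))|\lessapprox a_k^d$ for all $x$. Now choose $k$ with $a_{k+1}<\rho\leq a_k$.

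(2) Let $n=k+1$ and $x\in P\cap A(K,\delta)$. Use the definition of $A(K,\delta)$ with $\rho=a_n$, together with \eqref{eq:approx} and the pigeonhole principle. We find $P^*\in\cP_n$ within distance $2a_n\log(1/a_n)$ of $x$ such that $L(P^*)\gtrapprox r_k^{\beta-2\delta}$. By \eqref{eq:gauss}, $\E_kL(P^*)\leq2\E_kL(P)+|K|r_k^{2N}$. Two applications of \eqref{eq:L} give
$$L(P^*)\leq8L(P)+9e_k+2|K|r_k^{2N}.$$
Since $\eps<c\delta$, it follows that $L(P)\gtrapprox r_k^{\beta-2\delta}$, which implies the claim.
\end{proof}

Occupation bounds are converted into dimension bounds by a standard covering argument.

\begin{lemma}\label{lma:cover}
Let $\Phi:K\to\R^d$ be H\"older continuous of every order less than $H$, and let $s\leq d$ with $\beta+Hs>0$. Suppose that $F\subset\R^d$ has a sequence of countable covers by balls $B(x_i,\rho_i)$, with $\sup_i\rho_i\to0$, along which
$$\sum_i\rho_i^{s-d}\,|K\cap\Phi^{-1}(B(x_i,2\rho_i))|$$
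stays bounded. Then $\Hd(K\cap\Phi^{-1}(F))\leq\beta+Hs$.
\end{lemma}

\begin{proof}
Let $0<\gamma<H$ and $l_i=\rho_i^{1/\gamma}$. Take a maximal $3l_i$-separated subset of $K\cap\Phi^{-1}(B(x_i,\rho_i))$. When $\rho_i$ is small, the balls of radius $l_i$ about its points meet $K$ in disjoint subsets of $\Phi^{-1}(B(x_i,2\rho_i))$, each of measure at least $cl_i^N$. So $K\cap\Phi^{-1}(B(x_i,\rho_i))$ is covered by at most $Cl_i^{-N}|K\cap\Phi^{-1}(B(x_i,2\rho_i))|$ balls of radius $3l_i$. Since $l_i^{-\gamma(d-s)}=\rho_i^{s-d}$, the set $K\cap\Phi^{-1}(F)$ has finite Hausdorff measure in dimension $N-\gamma(d-s)$. Let $\gamma\to H$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Preliminaries and overview of the proof}\label{sec:overview}

We keep the notation of Section \ref{sec:decomp}. Fix $s\leq d$, possibly negative, such that
$$\alpha:=\beta+Hs>0.$$
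Call a finite measure $\sigma$ on $I=[-J,J)^d$ an \textit{$n$-Frostman measure} if $\sigma(P)\leq a_k^s$ for all $k\geq n$ and $P\in\cP_k$. The quantity
$$M_n(\sigma)=\sum_{P\in\cP_n}\sigma(P)L(P)$$
records how much time $\Phi_n$ spends near the support of $\sigma$. The core of the paper is that a lower bound on this single number produces a measure with Fourier decay on the inverse image.

\begin{proposition}\label{prop:core}\
\begin{itemize}
\item[(I)] Let $g=0$ and $\eps<c\alpha$, and for each $n$ let $\sigma_n$ be a deterministic $n$-Frostman measure. Almost surely, for all large $n$,
$$M_n(\sigma_n)\geq1\quad\Longrightarrow\quad\Fd(2K\cap X^{-1}(\spt\sigma_n))\geq\alpha-C\eps.$$
\item[(II)] Let $s\geq0$, $0<\delta<\beta$ and $\eps<c\delta$. Almost surely, for all large $n$, all $g\in\cG$ and all $n$-Frostman probability measures $\sigma$,
$$M_n(\sigma)\geq r_n^{\beta-\delta}\quad\Longrightarrow\quad\Fd(2K\cap\Phi^{-1}(\spt\sigma))\geq\min\{\alpha,2\beta\}-C\eps.$$
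\end{itemize}
\end{proposition}

We prove the two cases together. In case (I) put $\sigma=\sigma_n$ and $\kappa=\delta=\alpha$. In case (II) put $\kappa=\beta$. In both cases $\delta\leq\kappa\leq\alpha\leq N$, the hypothesis reads $M_n(\sigma)\geq r_n^{\kappa-\delta}$, and the target exponent is $\min\{\alpha,2\kappa\}$.

In Section \ref{sec:construction} we attach a sequence of random densities $\mu_k$ to each deterministic triple $(n,g,\sigma)$. In Section \ref{sec:onestep} we bound the change of $\widehat{\mu_k}$ in one step, on an event of full probability common to all triples. The triple may then be chosen depending on the sample. In Section \ref{sec:limit} we pass to the limit.

\subsection{Construction of the measures}\label{sec:construction}

We first sort the cubes of each $\cP_k$ into \textit{classes}. In case (I) let $\bar\sigma(P)=\sigma(P)$, and let the cubes of positive mass form a single class. In case (II) let $q=d+\lceil N/H\rceil$, and let $\bar\sigma(P)$ be $\sigma(P)$ rounded down to an integer multiple of $a_k^q$. For $\tau=0,1,2,\dots$, the class of index $\tau$ is
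$$\{P\in\cP_k:2^{-\tau}\leq\bar\sigma(P)<2^{1-\tau}\}.$$
Only indices $\tau\leq q\log_2(1/a_k)$ occur. Cubes with $\bar\sigma(P)=0$ belong to no class.

Fix a smooth $\phi\geq0$ supported in the unit ball of $\R^N$ with $\int\phi=1$. Put
$$\phi_k=\ell_k^{-N}\phi(\cdot/\ell_k),\qquad\Xi_k=r_k^{2N}\Z^N\cap B(0,2r_k^{-2}).$$
We define $\cF_k$-measurable functions $f_P\geq0$, for $P\in\cP_k$ and $k\geq n$, recursively. For $P\in\cP_n$ let
$$f_P=\phi_n*\big(a_n^{-d}\one_{K\cap\Phi_n^{-1}(P)}\big).$$
For $P\in\cP_{k+1}$ let
\begin{equation}\label{eq:recursion}
\tilde f_P=f_{P^-}\,\frac{\one_{\Phi_{k+1}^{-1}(P)}}{p_P},\qquad f_P=\phi_{k+1}*(w_P\tilde f_P),
\end{equation}
with weights $w_P$ specified below. Note that $\E_k\tilde f_P=f_{P^-}$. By the choice of $k_*$, all these functions are supported in $2K$.

If $P$ belongs to no class, set $w_P=1$. For a class $\cC\subset\cP_{k+1}$ and a cell $Q$ of generation $k$, let $V_Q$ be the vector of real and imaginary parts of
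$$\sum_{P\in\cC}\bar\sigma(P)\int_Q\tilde f_P(t)e^{-2\pi i\xi\cdot t}\,dt,\qquad\xi\in\Xi_k.$$
It satisfies the $\cF_k$-measurable bound
$$\|V_Q\|_\infty\leq b_Q:=\sum_{P\in\cC}\bar\sigma(P)\int_Q\frac{f_{P^-}}{p_P}.$$
Given $\cF_k$, the vectors $V_Q$ of one colour are independent. Order them lexicographically and apply Lemma \ref{lma:balance} conditionally on $\cF_k$, separately for each colour. This yields weights $w_{\cC,Q}$, and we set $w_P=w_{\cC,Q}$ on $Q$ for all $P\in\cC$.

Finally put
$$\mu_k=\sum_{P\in\cP_k}\sigma(P)f_P,\qquad m_k=\int\mu_k,\qquad\Delta_k=\sum_{P\in\cP_{k+1}}\sigma(P)(w_P\tilde f_P-f_{P^-}).$$
Then $m_n=M_n(\sigma)$ and
\begin{equation}\label{eq:step}
\mu_{k+1}=\phi_{k+1}*(\mu_k+\Delta_k).
\end{equation}
Let $\bar\Delta_k$ be defined as $\Delta_k$, with $\bar\sigma$ in place of $\sigma$.

\begin{lemma}\label{lma:size}
Almost surely the following holds for all triples $(n,g,\sigma)$ with $n$ large, and all $k\geq n$. If $P\in\cP_k$ and $f_P(t)\neq0$, then $\dist(\Phi_k(t),P)\leq a_k$. For every class $\cC\subset\cP_{k+1}$,
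\begin{equation}\label{eq:b}
\max_Qb_Q\lessapprox r_k^\beta\max_{P\in\cC}\bar\sigma(P)\lessapprox r_k^\alpha,\qquad\sum_Qb_Q\lessapprox m_k.
\end{equation}
Moreover,
\begin{equation}\label{eq:Delta}
\|\Delta_k\|_\infty\lessapprox r_k^{-N},\qquad\|\Delta_k-\bar\Delta_k\|_\infty\lessapprox r_k^N.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ so large that \eqref{eq:osc} holds for all $k\geq n$. If $f_P(t)\neq0$, then $t$ is within $\ell_k$ of $\Phi_k^{-1}(P)$, which gives the first claim. Consequently, for $P\in\cP_{k+1}$,
\begin{equation}\label{eq:p}
p_P(t)\geq c(a_{k+1}/a_k)^d\approx1\quad\text{whenever }f_{P^-}(t)\neq0.
\end{equation}
Convolution with $\phi_k$ does not increase the uniform norm. So \eqref{eq:recursion}, \eqref{eq:p} and induction give $\|f_P\|_\infty\leq C^ka_k^{-d}$ for $P\in\cP_k$. Hence $f_{P^-}/p_P\lessapprox r_k^{-Hd}$ for $P\in\cP_{k+1}$.

By the first claim, each $t$ has $f_{P^-}(t)\neq0$ for at most $C(a_k/a_{k+1})^d\approx1$ cubes $P\in\cP_{k+1}$. Also $|Q|\leq r_k^N$, $\sigma(P)\lessapprox r_k^{Hs}$ and $\sigma(P)-\bar\sigma(P)\lessapprox r_k^{Hd+N}$. These facts give the first part of \eqref{eq:b}. They also give \eqref{eq:Delta}, since $Hs-Hd=\alpha-N>-N$. Finally, by \eqref{eq:p},
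\[
\sum_Qb_Q\lessapprox\sum_{P\in\cP_{k+1}}\sigma(P)\int f_{P^-}=m_k.\qedhere
\]
\end{proof}

\subsection{The estimate at one scale}\label{sec:onestep}

Our aim here is the following bound.

\begin{lemma}\label{lma:onestep}
Almost surely, for all triples $(n,g,\sigma)$ with $n$ large, all $k\geq n$ and all $|\xi|\leq r_k^{-2}$,
$$|\widehat{\Delta_k}(\xi)|\leq r_k^{-C\eps}\big(\sqrt{m_kr_k^\alpha}+r_k^\kappa\big).$$
\end{lemma}

In case (II) we must count the different applications of Lemma \ref{lma:balance} as the triple varies. A class of large mass has large $b_Q$, so it can only afford a small union bound. The construction is arranged so that such a class is not influenced by the many cubes of smaller mass.

Fix $k$ and $\tau$. Call a cube $P\in\cP_n\cup\dots\cup\cP_{k+1}$ \textit{heavy} if $\sigma(P)\geq2^{-\tau}$. The \textit{$(k,\tau)$-record} of a triple with $n\leq k$ consists of $n$, the maps $g_n,\dots,g_{k+1}$, and the list of heavy cubes with their rounded masses $\bar\sigma(P)$.

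\begin{lemma}\label{lma:record}
In case (II), the number $\mathcal N_{k,\tau}$ of possible $(k,\tau)$-records satisfies $\log\mathcal N_{k,\tau}\lessapprox2^\tau$, uniformly in $\tau$. Two triples with the same record give the same random variables $V_Q$, $b_Q$ and $w_{\cC,Q}$ for the class $\cC\subset\cP_{k+1}$ of index $\tau$.
\end{lemma}

\begin{proof}
Since $\sigma$ is a probability measure on $I$, each generation has at most $2^\tau$ heavy cubes. There are at most $Ca_{k+1}^{-d-q}$ choices for each cube together with its rounded mass. With \eqref{eq:net}, this gives
$$\log\mathcal N_{k,\tau}\leq Cka_{k+1}^{-\eps}+Ck2^\tau\log(1/a_{k+1})\lessapprox2^\tau.$$

We show by induction on the generation that the record determines the random function $f_P$ for every heavy $P$. In generation $n$, $f_P$ depends only on $P$ and $g_n$. Let $P\in\cP_{j+1}$ be heavy, with $j\geq n$. Its parent is heavy, so $\tilde f_P$ is determined. If $\bar\sigma(P)=0$, then $w_P=1$ and we are done. Otherwise $\bar\sigma(P)\geq2^{-\tau}$, because $a_{j+1}^q$ and $2^{-\tau}$ are both powers of $2$. So the class of $P$ has index at most $\tau$. All its members are therefore heavy, and the class can be read off from the record. Their parents are heavy too. By the induction hypothesis, the record determines all the inputs to Lemma \ref{lma:balance} for this class, and hence $w_P$ and $f_P$.

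The same reasoning, applied to the class of index $\tau$ in $\cP_{k+1}$, proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:onestep}]
In case (I), step $k$ involves at most $2^Nk$ applications of Lemma \ref{lma:balance}, one for each colour and each $n\leq k$. Take $u=r_k^{-\eps}$ in all of them. By \eqref{eq:b}, $u\max_Qb_Q\lessapprox r_k^\alpha$.

In case (II), Lemma \ref{lma:record} shows that step $k$ involves at most $2^N\mathcal N_{k,\tau}$ distinct applications for classes of index $\tau$. For these take $u=\log\mathcal N_{k,\tau}+r_k^{-\eps}\lessapprox2^\tau$. By \eqref{eq:b},
$$u\max_Qb_Q\lessapprox2^\tau r_k^\beta2^{-\tau}=r_k^\beta.$$

In both cases, the probability that some application fails at step $k$ is $\lessapprox\exp(-r_k^{-\eps})$. So almost surely none fails for large $k$. We have $\log\#\Xi_k\lessapprox1$, and $\sum_Qb_Q^2\lessapprox m_kr_k^\alpha$ by \eqref{eq:b}. The sum of $w_{\cC,Q}V_Q-\E_kV_Q$ over all classes and cells lists the values of the Fourier transform of $\bar\Delta_k$ on $\Xi_k$. There are $\lessapprox1$ classes and colours, so
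$$|\widehat{\bar\Delta_k}(\xi)|\lessapprox\sqrt{m_kr_k^\alpha}+r_k^\kappa,\qquad\xi\in\Xi_k.$$
By \eqref{eq:Delta}, replacing $\bar\Delta_k$ by $\Delta_k$ costs $\lessapprox r_k^N$. Also $|\nabla\widehat{\Delta_k}|\lessapprox r_k^{-N}$, so passing from $\Xi_k$ to all $|\xi|\leq r_k^{-2}$ costs $\lessapprox r_k^N$. As $\kappa\leq N$, the lemma follows.
\end{proof}

\subsection{From one scale to all frequencies}\label{sec:limit}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Fix a sample for which \eqref{eq:approx} and Lemmas \ref{lma:size} and \ref{lma:onestep} hold. Fix a triple with $n$ large and $m_n\geq r_n^{\kappa-\delta}$.

We first control the mass. By \eqref{eq:step}, $m_{k+1}-m_k=\widehat{\Delta_k}(0)$. If $m_k\geq m_n/2$, then $m_k\geq r_k^{\kappa-\delta}/2$. Since $\kappa\leq\alpha$ and $\eps<c\delta$, Lemma \ref{lma:onestep} then gives
$$|m_{k+1}/m_k-1|\leq4r_k^{\delta/2-C\eps}\leq r_k^{\delta/4}.$$
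For large $n$ we have $\sum_{k\geq n}r_k^{\delta/4}\leq1/2$. Induction yields $m_n/2\leq m_k\leq2m_n$ for all $k\geq n$.

Hence a subsequence of $\mu_k(t)\,dt$ converges weakly to a non-zero finite measure $\mu$ on $2K$. If $\mu_k(t)\neq0$, then $\dist(\Phi(t),\spt\sigma)\leq Ca_k\log(1/a_k)$, by Lemma \ref{lma:size} and \eqref{eq:approx}. So $\spt\mu\subset2K\cap\Phi^{-1}(\spt\sigma)$.

Since $|\widehat\phi|\leq1$, iterating \eqref{eq:step} gives
$$|\widehat\mu(\xi)|\leq|\widehat{\mu_n}(\xi)|+\sum_{k\geq n}|\widehat\phi(\ell_{k+1}\xi)|\,|\widehat{\Delta_k}(\xi)|.$$
The first term decays rapidly because $\mu_n\in C_c^\infty$. Given a large $\xi$, let $k'\geq n$ be the first index with $|\xi|\leq\ell_{k'+1}^{-1-\eps}$.

There are $O(\log|\xi|)$ indices $n\leq k<k'$. For each of them $\ell_{k+1}|\xi|\geq|\xi|^{\eps/(1+\eps)}$, and $|\widehat{\Delta_k}(\xi)|\leq r_k^{-2N}\leq|\xi|^{2N}$ by \eqref{eq:Delta}. As $\widehat\phi$ is a Schwartz function, their total contribution decays rapidly.

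For $k\geq k'$ we have $|\xi|\leq\ell_{k+1}^{-1-\eps}\leq r_k^{-2}$, so Lemma \ref{lma:onestep} applies. With $\theta=\min\{\alpha,2\kappa\}$, these indices contribute
$$O\Big(\sum_{k\geq k'}r_k^{\theta/2-C\eps}\Big)=O\big(r_{k'}^{\theta/2-C\eps}\big).$$
Finally, $r_{k'}^{1+C\eps}\leq\ell_{k'+1}^{1+\eps}\leq|\xi|^{-1}$. Thus $|\widehat\mu(\xi)|=O(|\xi|^{-\theta/2+C\eps})$.
\end{proof}

\subsection{A fixed set}\label{sec:fixed}

The dimension in Theorem \ref{thm:fixed} is not known in advance, so we prove a dichotomy. Either the construction can be started, or the inverse image has efficient covers.

\begin{lemma}\label{lma:dichotomy}
Let $F\subset I$ be a Borel set, $0<\alpha\leq N$ and $\eps<c\alpha$. Almost surely
$$\Fd(2K\cap X^{-1}(F))\geq\alpha-C\eps\qquad\text{or}\qquad\Hd(K\cap X^{-1}(F))\leq\alpha.$$
\end{lemma}

\begin{proof}
Let $g=0$ and $s=(\alpha-\beta)/H$. For each $P\in\cP_n$ meeting $F$, choose an $n$-Frostman measure $\sigma_P$, possibly zero, with compact support in $F\cap P$. Choose also a cover of $F\cap P$ by balls $B(x_i,\rho_i)$ with $x_i\in P$ and $0<\rho_i\leq\sqrt d\,a_n$, in such a way that
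\begin{equation}\label{eq:frostman}
\sum_i\rho_i^s\leq C\sigma_P(P)+a_n^{2d}.
\end{equation}
For $s>0$ this is possible by Frostman's lemma \cite[Theorem 8.8]{Mat}. That lemma gives, on any Borel set, a compactly supported measure $\nu$ with $\nu(B(x,\rho))\leq\rho^s$ whose mass is at least a constant times the $s$-dimensional Hausdorff content of the set. For $s\leq0$, take a point mass of weight $a_n^s$ and a single ball of radius $\sqrt d\,a_n$.

The measure $\sigma_n=\sum_P\sigma_P$ is $n$-Frostman, with support in $F$. Write $M_n=M_n(\sigma_n)$. If $M_n\geq1$ infinitely often, Proposition \ref{prop:core}(I) gives the first alternative.

Apply \eqref{eq:chernoff} with $\chi=a_{k+1}^{-d}\sum_{P\in\cP_{k+1}}\sigma_P(P)\one_P$, $b=a_{k+1}^{s-d}$ and $u=k$. Here $ubr_k^N\lessapprox r_k^\alpha$, so almost surely $\E_kM_{k+1}\leq2M_{k+1}+1$ for large $k$. It therefore suffices to prove the second alternative when the events
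$$\Omega_k=\{\E_kM_{k+1}\leq3\}\in\cF_k$$
occur for all large $k$. Put
$$T_k=\sum_i\rho_i^{s-d}\,|K\cap X^{-1}(B(x_i,2\rho_i))|,$$
where the sum runs over the balls chosen for all $P\in\cP_{k+1}$.

Given $\cF_k$, the vector $X(t)$ has density $G_a(\cdot-X_k(t))$ with $a^2=\sum_{j\geq k}a_j^2$. This density is at most $a_k^{-d}$ everywhere. On a ball $B(x_i,2\rho_i)$ associated with $P$, it is also at most $2a_{k+1}^{-d}p_P(t)+r_k^{2N}$, by \eqref{eq:gauss}. Hence \eqref{eq:frostman} gives, for large deterministic $k$,
$$\E_kT_k\leq C\sum_P\Big(\sigma_P(P)\big(\E_kL(P)+r_k^{2N}\big)+a_{k+1}^{2d}a_k^{-d}\Big)\leq C\,\E_kM_{k+1}+C.$$
Here we used that there are $O(a_{k+1}^{-d})$ cubes $P$ and that $\sum_P\sigma_P(P)\lessapprox r_k^{-N}$. So $\E[T_k\one_{\Omega_k}]$ is bounded, and Fatou's lemma gives $\liminf_kT_k\one_{\Omega_k}<\infty$ almost surely. Lemma \ref{lma:cover} completes the proof.
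\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Apply Lemma \ref{lma:dichotomy} to $F_J=F\cap[-J,J)^d$, for all $J$, all rational cubes $K$ with $2K\subset D$, and all permitted rational $\alpha,\eps$. Work on the intersection of these events.

Let $U$ be open and let $\alpha$ be rational with $0<\alpha<\Hd(U\cap X^{-1}(F))$. By countable stability, there are $J$ and $K$ with $2K\subset U$ and $\Hd(K\cap X^{-1}(F_J))>\alpha$. So the first alternative holds for every small rational $\eps$, and $\Fd(U\cap X^{-1}(F))\geq\alpha$. Taking the supremum over $\alpha$ proves the theorem.
\end{proof}

\subsection{All sets at once}\label{sec:uniform}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Work on the event where Lemma \ref{lma:occupation} and Proposition \ref{prop:core}(II) hold for all rational cubes $K$ with $2K\subset D$, all $J$, and all permitted rational $s,\delta,\eps$. Given $K$ and $\eps$, every smooth $g$ belongs to $\cG$ once $J$ is large.

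For the upper bound, let $F$ be any set. By Lemma \ref{lma:occupation}(1), the hypothesis of Lemma \ref{lma:cover} holds whenever $\Hd F+C\eps<s\leq d$. Letting $\eps\to0$ and covering $D$ by cubes, we get
\begin{equation}\label{eq:upper}
\Hd\Phi^{-1}(F)\leq\beta+H\Hd F\qquad\text{for all }F\subset\R^d,
\end{equation}
the case $\Hd F=d$ being trivial.

For the lower bound, let $A(U)$ be the union of the sets $A(K,\delta)$ over rational $K$ with $2K\subset U$ and rational $0<\delta<\beta/2$. The sets $A(K,\delta)$ increase as $\delta$ decreases. We claim that $R(\Phi,U)\subset A(U)$.

Indeed, if $x\in R(\Phi,U)$, then $\Hd(K\cap\Phi^{-1}(x))>3\delta$ for some such $K$ and $\delta$. The lower box dimension is at least the Hausdorff dimension. So the $l$-neighbourhood of $K\cap\Phi^{-1}(x)$ in $K$ has measure at least $l^{N-3\delta}$ for small $l$. Choose $\gamma<H$ with $(N-3\delta)/\gamma\leq(N-2\delta)/H$, and take $l=\rho^{1/\gamma}$. For small $\rho$ this neighbourhood lies in $\Phi^{-1}(B(x,\rho))$. Thus $x\in A(K,\delta')$ for small $\delta'$, which proves the claim.

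Now let $F\subset A(U)$ be non-empty and Borel. Let $s=0$, or let $s$ be rational with $0<s<\Hd F$. Some $F\cap A(K,\delta)$ is non-empty and, if $s>0$, has dimension greater than $s$. This set carries a compactly supported probability measure $\sigma$ with $\sigma(P)\leq a^s$ for all dyadic cubes $P$ of small side $a$. For $s>0$ this is Frostman's lemma, and for $s=0$ a point mass will do.

Take a rational $\eps<c\delta$, and then $J$ so large that $g\in\cG$ and $\spt\sigma\subset I$. For large $n$ the measure $\sigma$ is $n$-Frostman, and $M_n(\sigma)\geq r_n^{\beta-\delta}$ by Lemma \ref{lma:occupation}(2). Proposition \ref{prop:core}(II) gives
$$\Fd(U\cap\Phi^{-1}(F))\geq\min\{\beta+Hs,2\beta\}-C\eps.$$
Let $\eps\to0$ and $s\to\Hd F$.
\end{proof}

Applied to single points, the last argument also shows that $A(U)=R(\Phi,U)$.

\subsection{Fractional Brownian motion and sharpness}\label{sec:fbm}

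Two more facts are needed for Theorem \ref{thm:main}. The first is a standard recurrence property. By a theorem of Pitt \cite{Pitt}, if $\beta>0$ and $K\subset\R^N\setminus\{0\}$ is a closed cube, then the occupation measure $E\mapsto|K\cap W^{-1}(E)|$ almost surely has a continuous density $\Lambda_K$. Let $O$ be the union of the open sets $\{\Lambda_K>0\}$ over rational cubes $K$ with $0\notin2K$.

\begin{lemma}\label{lma:recurrence}
If $\beta>0$, then almost surely $O=R(W,\R^N\setminus\{0\})=\R^d$.
\end{lemma}

\begin{proof}
Fix $K$. Since $\{\Lambda_K>0\}$ is open and non-empty, some rational $x$ has $\P(\Lambda_K(x)>0)>0$. By (A2) and the Cameron--Martin theorem, the laws of $W|_K$ and $W|_K-x$ are equivalent. Hence $\P(0\in O)>0$.

The map $W\mapsto2^{-H}W(2\,\cdot)$ preserves the law of $W$ and sends $O$ to $2^{-H}O$. It is mixing, because $W$ is Gaussian and the covariance of $W(t)$ and $2^{-jH}W(2^jt')$ tends to $0$ as $j\to\infty$. The invariant event $\{0\in O\}$ therefore has probability $1$. So $\dist(0,\R^d\setminus O)$ takes values in $(0,\infty]$, and its law is invariant under multiplication by $2^{-H}$. It must be almost surely infinite.

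Finally, if $\Lambda_K(x)>0$, then $|K\cap W^{-1}(B(x,\rho))|$ is at least a constant times $\rho^d$ for small $\rho$. Since $d<N/H$, we get $x\in A(K,\delta)$ for small $\delta$. Thus $O\subset R(W,\R^N\setminus\{0\})$.
\end{proof}

The second fact is deterministic. It shows that no function with the regularity of $W$ can do better than \eqref{eq:main}. Periodic gaps were used in a similar way by Ekstr\"om, Persson and Schmeling \cite{EPS} to produce large sets of small Fourier dimension.

\begin{lemma}\label{lma:obstruction}
Let $\beta>0$, and let $\Phi:\R^N\to\R^d$ be locally H\"older continuous of every order less than $H$. There is a compact set $F_0\subset\R^d$ with $|F_0|>0$ and $\Fd\Phi^{-1}(F_0)\leq2\beta$.
\end{lemma}

\begin{proof}
Let $0<\gamma_1<\gamma_2<\cdots$ tend to $H$. For integers $n_j$ to be chosen, put $\rho_j=n_j^{-N/(\gamma_jd)}\leq1/n_j$ and
$$E_j=\{t\in B(0,j):\dist(t,n_j^{-1}\Z^N)\leq\rho_j\}.$$
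H\"older continuity of order $\gamma_{j+1}$ gives
$$|\Phi(E_j)|\leq C_jn_j^N\rho_j^{\gamma_{j+1}d}=C_j\rho_j^{(\gamma_{j+1}-\gamma_j)d},$$
with $C_j$ independent of $n_j$. Choose $n_j\geq j$ so large that this is at most $2^{-j-1}$. Then $[0,1]^d\setminus\bigcup_j\Phi(E_j)$ contains a compact set $F_0$ of positive measure.

Suppose that a probability measure $\mu$ on $\Phi^{-1}(F_0)$ satisfies $|\widehat\mu(\xi)|=O(|\xi|^{-\theta/2})$, where $0<\theta\leq N$. Multiplication by a smooth cutoff preserves this decay, so we may assume that $\mu$ has compact support. For large $j$, the function
$$\sum_{\n\in\Z^N}\phi\Big(\frac{t-\n/n_j}{\rho_j}\Big)=(n_j\rho_j)^N\sum_{\n\in\Z^N}\widehat\phi(n_j\rho_j\n)\,e^{2\pi in_j\n\cdot t}$$
vanishes on $\spt\mu$, because $\spt\mu\subset B(0,j)\setminus E_j$. Integrating against $\mu$ and isolating the term $\n=0$, we obtain
$$1\leq C\sum_{\n\neq0}|\widehat\phi(n_j\rho_j\n)|\,|n_j\n|^{-\theta/2}\leq Cn_j^{-\theta/2}(n_j\rho_j)^{\theta/2-N}=C\rho_j^{\theta/2-N+\gamma_jd}.$$
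Letting $j\to\infty$ forces $\theta/2\leq N-Hd=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The field $W$ is $H$-admissible on $D=\R^N\setminus\{0\}$. Adding the origin to a set does not change its Hausdorff dimension and cannot decrease its Fourier dimension. So (1) follows from Theorem \ref{thm:fixed}, and (2) follows from Theorem \ref{thm:uniform} and Lemma \ref{lma:recurrence}.

For (3), apply Lemma \ref{lma:obstruction} to the sample $W$. For every $s\in[0,d]$, the set $F_0$ has a non-empty compact subset $F$ with $\Hd F=s$; see \cite[Chapter 8]{Mat}. Then $\Fd W^{-1}(F)\leq2\beta$ by monotonicity, and $\Fd W^{-1}(F)\leq\beta+Hs$ by \eqref{eq:upper}. So equality holds in \eqref{eq:main}.

For (4), suppose first that $N\geq2Hd$. Then $H\Hd F\leq Hd\leq\beta$ for every $F$, so the bounds \eqref{eq:main} and \eqref{eq:upper} coincide. Suppose next that $N<2Hd$. By Lemma \ref{lma:recurrence}, some cube $K$ satisfies $|K\cap W^{-1}(F_0)|=\int_{F_0}\Lambda_K>0$. Hence
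$$\Fd W^{-1}(F_0)\leq2\beta<N=\Hd W^{-1}(F_0),$$
and $W^{-1}(F_0)$ is not a Salem set.
\end{proof}

\end{document}
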